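# The Poisson partition calculus by a permutation of coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of James's partition formula for Poisson processes and of his posterior disintegration theorem for the associated random measures. It rests on one observation: the density $e^{-t_m}$ of the first $m$ arrivals of a unit-rate Poisson process does not depend on $t_1,\dots,t_{m-1}$. Inserting points at prescribed ranks is therefore a permutation of coordinates. This handles any number of points, and infinite intensity, in one step. No Palm or Mecke formula is assumed.

## 1. The theorems

The central result of James [5] is his partition calculus. It appears as Lemma 2.2 for Poisson processes and as Theorem 3.1 for the random measures built from them. We prove both, as Theorems A and B. Section 4 derives his Theorems 4.1, 5.1, 5.2, 7.1 and 8.1.

All functions are measurable, $0\cdot\infty=0$, and $N(f)=\int f\,dN$. Powers of measures are product measures.

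Let $\nu$ be a $\sigma$-finite measure on a Polish space $\mathcal X$. As in [5], a Poisson process $N$ with intensity $\nu$ is specified by its Laplace functional
$$
\mathbb E\,e^{-N(f)}=e^{-\psi(f)},\qquad \psi(f)=\int(1-e^{-f})\,d\nu\qquad(0\le f\le\infty).
$$
Recall that the Laplace functional determines the law of a point process [8, Proposition 2.10]. We fix a countable partition of $\mathcal X$ into sets of finite $\nu$-measure, and work with counting measures that are finite on these sets.

Let $\mathbf p=\{C_1,\dots,C_k\}$ be a partition of $\{1,\dots,n\}$, with blocks ordered by their least elements. For a $k$-tuple $z$, let $z_{\mathbf p}$ be the $n$-tuple whose $i$th entry is $z_j$ when $i\in C_j$. In a sum over $\mathbf p$, the letter $k$ denotes the number of blocks.

**Theorem A** ([5, Lemma 2.2]). *For every $n\ge1$ and $g\ge0$,*
$$
\mathbb E\int g(x,N)\,N^n(dx)
=\sum_{\mathbf p}\int_{\mathcal X^k}\mathbb E\,g\Big(z_{\mathbf p},\,N+\sum_{j=1}^k\delta_{z_j}\Big)\,\nu^k(dz).
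$$

Now let $\mathcal X=\mathcal S\times\mathcal Y$ be a product of Polish spaces. Let $\nu(ds,dw)=\rho(ds|w)\,\eta(dw)$, where $\rho$ is a kernel and $\eta$ is $\sigma$-finite and diffuse. Let $h:\mathcal S\to(0,\infty)$ satisfy
$$
\int_{\mathcal S\times B}\min(h,1)\,d\nu<\infty\quad\text{for every bounded }B\subset\mathcal Y. \tag{1}
$$
Then $\nu$ is $\sigma$-finite, and $\min(h,1)\rho$ is a finite kernel off an $\eta$-null set, so Tonelli's theorem applies throughout. Put
$$
\mu(dw)=\int_{\mathcal S}h(s)\,N(ds,dw),\qquad \kappa_e(w)=\int_{\mathcal S}h(s)^e\rho(ds|w).
$$

For $y\in\mathcal Y^n$, let $y_1^*,\dots,y_k^*$ be its distinct entries in order of appearance, and $e_1,\dots,e_k$ their multiplicities. Define measures $\eta_n$ and $M_n$ on $\mathcal Y^n$ by
$$
\int G\,d\eta_n=\sum_{\mathbf p}\int G(z_{\mathbf p})\,\eta^k(dz),
\qquad
M_n(dy)=\prod_{j=1}^k\kappa_{e_j}(y_j^*)\;\eta_n(dy).
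$$
Let $P_y$ be the law of $\mu+\sum_jh(J_j)\delta_{y_j^*}$, where $\mu,J_1,\dots,J_k$ are independent and
$$
\mathbb P(J_j\in ds)=\frac{h(s)^{e_j}\rho(ds|y_j^*)}{\kappa_{e_j}(y_j^*)}.
$$
If a denominator is $0$ or $\infty$, let $P_y$ be the law of $\mu$. This will occur only on an $M_n$-null set.

**Theorem B** ([5, Theorem 3.1]). *Suppose that $\kappa_n<\infty$ $\eta$-almost everywhere. For every nonnegative or integrable $g$,*
$$
\begin{aligned}
\mathbb E\int g(y,\mu)\,\mu^n(dy)
&=\iint g(y,\xi)\,P_y(d\xi)\,M_n(dy)\\
&=\sum_{\mathbf p}\int_{\mathcal Y^k}\Big[\int g(z_{\mathbf p},\xi)\,P_{z_{\mathbf p}}(d\xi)\Big]\prod_{j=1}^k\kappa_{|C_j|}(z_j)\,\eta(dz_j).
\end{aligned} \tag{2}
$$
*In particular $M_n=\mathbb E\mu^n$. Moreover $M_1=\kappa_1\eta$, and for $1\le r<n$,*
$$
M_{r+1}(dy,dw)=M_r(dy)\Big[\kappa_1(w)\,\eta(dw)+\sum_j\frac{\kappa_{e_j+1}(y_j^*)}{\kappa_{e_j}(y_j^*)}\,\delta_{y_j^*}(dw)\Big]. \tag{3}
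$$

## 2. Previous proofs, and what is new

James proves Theorem A by exponential tilting, an induction for conditional Laplace functionals, and a second induction for the partition sum [5, Lemma 2.1, Propositions 2.1 and 2.2]. A further Laplace functional argument gives Theorem B. The calculus was later published in [6].

Privault [11] obtained the formula for powers of Poisson integrals, using the Skorohod integral and binomial inversion. Breton and Privault [2] simplified such moment computations using factorial moments.

The simplest previous proof I know goes through Mecke's formula [9]. It starts from the construction of $N$ out of Poisson numbers of independent points, and has four steps:

1. Prove the one-point formula for finite intensity by reindexing the Poisson series.
2. Extend it to infinite intensity.
3. Pass to $k$ distinct points by induction.
4. Split $n$-tuples according to their ties.

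For steps 1–3 see Last and Penrose [8, Theorems 4.1 and 4.4]. Bogdan, Rosiński, Serafin and Wojciechowski [1] give a self-contained derivation of the partition formula through Mecke's formula. Zhu [13, Lemma 2.10] is a recent instance of the same route.

There are two familiar variants. Step 3 can be merged into step 1 by counting tuples, as in [10, Theorem 1.6], which leaves the extension to infinite intensity. Steps 1 and 2 can be replaced by differentiating the Laplace functional and then extending from exponential test functions [3, §12.1].

**The theorems are known; the contribution is the proof.** Steps 1–3 are replaced by the insertion lemma below, whose only computation is a permutation of coordinates. Once $N$ is constructed, the proof uses no induction, differentiation, factorial counting or reduction to finite intensity. Step 4 is kept.

We start from the other classical construction of $N$, by arrival times, which underlies the series of Ferguson and Klass [4] and Rosiński [12]. We verify it below to rule out any hidden use of Mecke's formula.

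For one point, the insertion lemma is the classical fact that a length-biased exponential gap, cut uniformly, gives two independent exponential gaps. A sum over arrival indices is also used in [1, §4], for the one-jump Lévy system of a compound Poisson process. I have not seen insertion at prescribed ranks used to prove the partition formula or the multivariate Mecke formula.

## 3. The proof

### The standard construction

Let $\tau=(\tau_1,\tau_2,\dots)$ be the partial sums of independent standard exponential variables. Then $(\tau_1,\dots,\tau_m)$ has density
$$
e^{-t_m}\,\mathbf 1\{0<t_1<\dots<t_m\}. \tag{4}
$$

Write $\nu=\sum_rc_rQ_r$, with $0<c_r<\infty$ and probability measures $Q_r$. Choose disjoint intervals $I_r\subset(0,\infty)$ of lengths $c_r$, and let $D$ be their union. Every probability measure on a Polish space is the law of a Borel function of a uniform variable [7, Lemma 3.22]. Hence some Borel map $\varphi:D\to\mathcal X$ carries Lebesgue measure to $\nu$. We may take
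$$
N=\sum_{i:\ \tau_i\in D}\delta_{\varphi(\tau_i)}. \tag{5}
$$

To check this, put $q=f\circ\varphi$ on $D$ and $q=0$ elsewhere. On the event $\{\tau_m\le L<\tau_{m+1}\}$, the first $m$ arrivals have constant density $e^{-L}$. Therefore
$$
\mathbb E\,e^{-\sum_{\tau_i\le L}q(\tau_i)}=e^{-L}\sum_{m\ge0}\frac1{m!}\Big(\int_0^Le^{-q}\Big)^m=e^{-\int_0^L(1-e^{-q})}.
$$
Letting $L\to\infty$ gives $\mathbb E\,e^{-N(f)}=e^{-\psi(f)}$.

### Insertion

Let $a=(a_1,\dots,a_k)$ be distinct positive integers, and let $u\in(0,\infty)^k$. Form a sequence $\tau^{a,u}$ by putting $u_j$ in position $a_j$ and filling the other positions with $\tau_1,\tau_2,\dots$ in order. For example, $a=(3,1)$ gives
$$
\tau^{a,u}=(u_2,\tau_1,u_1,\tau_2,\tau_3,\dots).
$$

**Insertion lemma.** *For each such $a$ and every $F\ge0$ on $(0,\infty)^{\mathbb N}$,*
$$
\mathbb E\,F(\tau)=\mathbb E\int_{(0,\infty)^k}F(\tau^{a,u})\,\mathbf 1\{\tau^{a,u}\text{ is strictly increasing}\}\,du.
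$$

*Proof.* The right side defines a measure on sequences. Fix $m>\max_ja_j$. The first $m$ entries $t_1,\dots,t_m$ of $\tau^{a,u}$ are a fixed permutation of
$$
u_1,\dots,u_k,\ \tau_1,\dots,\tau_{m-k},
$$
and $t_m=\tau_{m-k}$. The later entries are the later arrivals, so the whole sequence increases exactly when $t_1<\dots<t_m$. On this set the density of $(t_1,\dots,t_m)$ is $e^{-\tau_{m-k}}=e^{-t_m}$, which is (4). So the measure is a probability measure with the same finite-dimensional distributions as $\tau$. ∎

### Proof of Theorem A

By (5), the integral against $N^n$ is a sum over $n$-tuples of indices. Each such tuple is uniquely of the form $a_{\mathbf p}$, where $\mathbf p$ records its ties and $a_1,\dots,a_k$ are distinct. Thus
$$
\int g(x,N)\,N^n(dx)=\sum_{\mathbf p}\sum_a\mathbf 1\{\tau_a\in D^k\}\;g\big(\varphi(\tau_a)_{\mathbf p},N\big),
$$
where $\tau_a=(\tau_{a_1},\dots,\tau_{a_k})$ and $\varphi$ acts on each coordinate.

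Replacing $\tau$ by $\tau^{a,u}$, with $u\in D^k$, turns $\tau_a$ into $u$ and $N$ into $N+\sum_j\delta_{\varphi(u_j)}$. By the lemma, the term indexed by $(\mathbf p,a)$ has expectation
$$
\mathbb E\int_{D^k}g\Big(\varphi(u)_{\mathbf p},\,N+\sum_j\delta_{\varphi(u_j)}\Big)\,\mathbf 1\{\tau^{a,u}\text{ is strictly increasing}\}\,du.
$$

Only the indicator depends on $a$. Almost surely $\tau_i\to\infty$, and for almost every $u$ the $u_j$ differ from each other and from all the $\tau_i$. Exactly one $a$ then makes $\tau^{a,u}$ increasing: $a_j$ must be the rank of $u_j$ among all the points. So the indicators sum to $1$. Substituting $z_j=\varphi(u_j)$ finishes the proof. ∎

### Proof of Theorem B

For $G\ge0$, apply Theorem A to the function
$$
\big((s_i,y_i)_{i\le n},N\big)\mapsto G(y,N)\prod_{i=1}^nh(s_i).
$$
Since $\eta$ is diffuse, for $\eta^k$-almost every $z$ the distinct entries of $z_{\mathbf p}$ are the $z_j$, with multiplicities $|C_j|$. We obtain, with no moment assumption,
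$$
\mathbb E\int G(y,N)\,\mu^n(dy)
=\int\eta_n(dy)\int_{\mathcal S^k}\mathbb E\,G\Big(y,N+\sum_j\delta_{(s_j,y_j^*)}\Big)\prod_jh(s_j)^{e_j}\rho(ds_j|y_j^*). \tag{6}
$$

For $1\le e\le n$ we have $h^e\le\min(h,1)+h^n$, so $\kappa_e<\infty$ almost everywhere. Where some $\kappa_{e_j}(y_j^*)$ vanishes, so does the inner integral. At almost every other $y$ we can write
$$
h(s)^{e_j}\rho(ds|y_j^*)=\kappa_{e_j}(y_j^*)\,\mathbb P(J_j\in ds).
$$
Adding $\delta_{(s,w)}$ to $N$ adds $h(s)\delta_w$ to $\mu$. So (6) with $G(y,N)=g(y,\mu)$ is (2). For integrable $g$, subtract the formulas for its positive and negative parts.

The same argument proves (2) at every order $r\le n$. Taking $g$ independent of $\mu$ gives $M_r=\mathbb E\mu^r$. Taking $g(y,\mu)=\int H(y,w)\,\mu(dw)$ with $H\ge0$ gives (3), because the bracket in (3) is the mean measure of $P_y$. ∎

**Remarks.**

1. For diffuse $\nu$, the last substitution in Theorem A gives the urn formula that completes [5, Lemma 2.2]:
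$$
(\mathbb EN^{r+1})(dx,dw)=(\mathbb EN^r)(dx)\Big[\nu(dw)+\sum_j\delta_{x_j^*}(dw)\Big].
$$
Theorem A itself does not need $\nu$ to be diffuse.

2. The Polish assumption and the appeal to [7] can be dropped from Theorem A. Give each arrival an independent mark $\zeta$ with law $Q=\bigotimes_rQ_r$, and put $\varphi(t,\zeta)=\zeta_r$ for $t\in I_r$. The first $m$ marked arrivals have density (4) with respect to $(dt\,Q(d\zeta))^m$. This measure is invariant under permutations, so the same proof applies.

## 4. The later theorems of James's paper

This section shows that (6) also yields the applications in [5]. The deductions follow James's ideas, and no novelty is claimed for them.

For $0\le f\le\infty$, let $N^f$ be Poisson with intensity $e^{-f}\nu$. The tilting formula [5, Lemma 2.1] is
$$
\mathbb E\big[G(N)e^{-N(f)}\big]=e^{-\psi(f)}\,\mathbb E\,G(N^f). \tag{7}
$$
We recall its proof. If $\psi(f)=\infty$, both sides vanish. Otherwise the probability measure $e^{\psi(f)-N(f)}\mathbb P$ gives $N$ the Laplace functional
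$$
q\mapsto e^{\psi(f)-\psi(f+q)}=\exp\Big(-\int(1-e^{-q})\,e^{-f}d\nu\Big),
$$
which is that of $N^f$.

Put
$$
\kappa_e^f(w)=\int h(s)^e e^{-f(s,w)}\rho(ds|w),\qquad m_f(y)=e^{-\psi(f)}\prod_j\kappa^f_{e_j}(y_j^*).
$$
Let $R_y^f$ be the law of $N^f+\sum_j\delta_{(J_j,y_j^*)}$. Here all components are independent, and $J_j$ has law proportional to $h(s)^{e_j}e^{-f(s,y_j^*)}\rho(ds|y_j^*)$. The choice of $R_y^f$ is immaterial where $m_f(y)=0$.

Replace $G$ in (6) by $Ge^{-N(f)}$, and apply (7) to the inner expectation. Provided the $\kappa^f_{e_j}(y_j^*)$ are finite $\eta_n$-almost everywhere, we get
$$
e^{-N(f)}\,\mu^n(dy)\,\mathbb P(dN)=m_f(y)\,\eta_n(dy)\,R_y^f(dN). \tag{8}
$$
Since (7) is applied at fixed $y$, the function $f$ may depend, jointly measurably, on $y$. For $n=0$, formula (8) is (7). Below, normalizing constants of posteriors are assumed finite and positive, as in [5].

**Multiplicative intensity models ([5, Theorem 4.1]).** The likelihood with latent variables $y$ is
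$$
e^{-\mu(f_K)}\prod_iK(X_i|y_i)\,\mu(dy_i),
$$
where $K\ge0$ and $f_K\ge0$ are given. Take $f(s,w)=h(s)f_K(w)$, with the $\kappa_e^f$ finite as James assumes. By (8), the posterior of $N$ given $y$ is $R_y^f$. Given $\mathbf p$, the distinct latent values are independent, with laws proportional to
$$
\kappa^f_{|C_j|}(w)\prod_{i\in C_j}K(X_i|w)\,\eta(dw).
$$
The posterior weight of $\mathbf p$ is proportional to the product of the masses of these measures.

**Normalized and scaled measures ([5, Theorems 5.1 and 5.2]).** Suppose that $T=\mu(\mathcal Y)\in(0,\infty)$ almost surely, $c=\mathbb ET^{-\theta}<\infty$, and $\theta+n>0$. Give $N$ the law $c^{-1}T^{-\theta}\mathbb P(dN)$. Given $N$, sample $Y_1,\dots,Y_n$ independently from $\mu/T$. Independently, sample $V$ from the gamma law with shape $\theta+n$ and rate $T$.

The powers of $T$ cancel in the joint law of $(V,Y,N)$. By (8) with $f=vh$, that law is
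$$
\frac{v^{\theta+n-1}\,dv}{c\,\Gamma(\theta+n)}\,e^{-vT}\mu^n(dy)\,\mathbb P(dN)
=\frac{v^{\theta+n-1}\,dv}{c\,\Gamma(\theta+n)}\,m_{vh}(y)\,\eta_n(dy)\,R_y^{vh}(dN).
$$
The finiteness condition follows from (1), since $h^re^{-vh}\le C_{r,v}\min(h,1)$ for $r\ge1$ and $v>0$.

Thus $N$ given $(V,Y)=(v,y)$ has law $R_y^{vh}$, and $V$ given $Y=y$ has density proportional to $v^{\theta+n-1}m_{vh}(y)$. Integrating out $(V,N)$ gives the marginal law of $Y$. This is Theorem 5.2. Integrating out $(V,Y)$ instead gives the mixture representations of Theorem 5.1, with $n=0$ giving its part (i).

**Neutral-to-the-right processes ([5, Theorem 7.1]).** Take $\mathcal S=(0,1]$ and $h(s)=s$, and let points of $\mathcal Y$ be pairs $(t,x)$ of a time and a mark. Then $\mu$ is the hazard measure. The survival probability $S(t-)$ is the product of $1-s$ over the points of $N$ with time less than $t$.

For observations $y_i=(t_i,x_i)$ and censoring times $c_l$, let $b(t)$ count the $t_i$ and $c_l$ that exceed $t$. The likelihood is
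$$
\prod_lS(c_l-)\prod_iS(t_i-)\,\mu(dy_i)=e^{-N(f)}\mu^n(dy),
\qquad e^{-f(s,t,x)}=(1-s)^{b(t)}.
$$
Since $h\le1$, formula (8) applies, and the posterior of $N$ is $R_y^f$. Its Poisson part has intensity $(1-s)^{b(t)}\nu$. Its independent jumps at the observed points have laws proportional to $s^{e_j}(1-s)^{b(t_j^*)}\rho(ds|y_j^*)$.

The posteriors of the hazard measure, the distribution function and $Z=-\log S$ are images of this law. (The corresponding jumps of $Z$ are $-\log(1-J_j)$. The expression $1-e^{-J_j}$ in part (iii) of James's theorem is a misprint.)

**Weighted Poisson priors ([5, Theorem 8.1]).** Give $N$ the law $W(N)\,\mathbb P(dN)/\mathbb EW(N)$, and sample $Y_1,\dots,Y_n$ independently from $\mu/T$. Replace $G$ in (6) by $G\,W\,T^{-n}/\mathbb EW$. Given $Y=y$, the process is then distributed as $N+\sum_j\delta_{(s_j,y_j^*)}$, where $(N,s)$ has law proportional to
$$
W\Big(N+\sum_j\delta_{(s_j,y_j^*)}\Big)\Big(T+\sum_jh(s_j)\Big)^{-n}\,\mathbb P(dN)\prod_jh(s_j)^{e_j}\rho(ds_j|y_j^*).
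$$
The mass of this measure, divided by $\mathbb EW$, is the density of $Y$ with respect to $\eta_n$.
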